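# An elementary proof of well-posedness for nonlocal-interaction equations on prox-regular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Slepčev and Wu proved that the nonlocal-interaction equation with projected velocity is well posed on uniformly prox-regular sets, and that it is the Wasserstein gradient flow of its energy. We give a short proof of their theorem with the same constants. Characteristics are constructed by the projected Euler scheme and the Arzelà–Ascoli theorem. An explicit test function then shows that every weak solution is transported by its characteristics. The remaining assertions follow by differentiating along these curves. We use neither an existence theorem for differential inclusions nor the differential calculus of Wasserstein space.

## 1. The theorem

### Geometry

Let $\Omega\subset\mathbb R^d$ be closed and nonempty. The proximal normal cone $N(x)$ at $x\in\Omega$ consists of the vectors $n$ such that $x$ is a nearest point of $\Omega$ to $x+\alpha n$ for some $\alpha>0$. Equivalently, $\langle n,y-x\rangle\le c|y-x|^2$ for some $c$ and all $y\in\Omega$. The set is *$\eta$-prox-regular* if

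$$\langle n,y-x\rangle\le \frac{|n|}{2\eta}|y-x|^2\qquad (x,y\in\Omega,\ n\in N(x)).\tag{1}$$

For such sets, $N(x)$ and the Clarke tangent cone $\operatorname{Tan}(x)$ are mutually polar closed convex cones [4, 11]. The projection $P_x$ onto $\operatorname{Tan}(x)$ is therefore characterized by

$$p=P_xw\iff p\in \operatorname{Tan}(x),\quad w-p\in N(x),\quad \langle p,w-p\rangle=0.\tag{2}$$

In particular, $P_xw$ and $w-P_xw$ have norm at most $|w|$. The map $(x,w)\mapsto P_xw$ is Borel: it is the $w$-gradient of $\frac12\operatorname{dist}^2(w,N(x))$, which is lower semicontinuous because (1) makes the graph of $N$ closed.

### Hypotheses

Call $f\in C^1(\mathbb R^d)$ *$\lambda$-convex on $S$* if

$$f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle+\tfrac\lambda2|y-x|^2\qquad(x,y\in S).$$

We assume the following.

- **(H1)** $\Omega$ is $\eta$-prox-regular for some $\eta>0$.
- **(H2)** $V,W\in C^1(\mathbb R^d)$, $W$ is even, $V$ is $\lambda_V$-convex on $\Omega$, and $W$ is $\lambda_W$-convex on $\Omega-\Omega$.
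- **(H3)** Either (a) $\Omega$ is bounded, or (b) $\nabla V$ and $\nabla W$ are bounded, or (c) $\Omega$ is convex and $\nabla V,\nabla W$ grow at most linearly.

Let $M=\sup_{\Omega-\Omega}|\nabla W|+\sup_\Omega|\nabla V|$, which can be infinite only in case (c). Put $\beta=M/\eta$ in cases (a) and (b), and $\beta=0$ in case (c). In every case

$$\langle n,y-x\rangle\le\tfrac\beta2|y-x|^2\qquad(x,y\in\Omega,\ n\in N(x),\ |n|\le M).\tag{3}$$

Set

$$\kappa=\min\{\lambda_W,0\}+\lambda_V-\beta .$$

### The equation

Let $\mathcal P_2(\Omega)$ be the space of probability measures on $\Omega$ with finite second moment, equipped with the quadratic Wasserstein distance $d_W$. For $\rho\in\mathcal P_2(\Omega)$ define

$$\mathcal E(\rho)=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y)+\int V\,d\rho,$$

$$F_\rho=-\nabla W*\rho-\nabla V,\qquad v_\rho(x)=P_xF_\rho(x).$$

Along a curve $(\mu_t)$ write $v_t=v_{\mu_t}$. A *solution* of $\partial_t\mu+\operatorname{div}(v\mu)=0$ on $[0,T]$ is a continuous curve in $\mathcal P_2(\Omega)$ such that

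$$\int\phi(t,\cdot)\,d\mu_t-\int\phi(0,\cdot)\,d\mu_0=\int_0^t\!\!\int\big(\partial_s\phi+v_s\cdot\nabla\phi\big)\,d\mu_s\,ds\tag{4}$$

for all $t\le T$ and $\phi\in C_c^\infty(\mathbb R\times\mathbb R^d)$.

The metric derivative is $|\mu'|(t)=\limsup_{s\to t}d_W(\mu_s,\mu_t)/|s-t|$. A field $\xi\in L^2(\rho)$ belongs to the subdifferential $\partial\mathcal E(\rho)$ if

$$\mathcal E(\nu)-\mathcal E(\rho)\ge\inf_\gamma\int\langle\xi(x),y-x\rangle\,d\gamma+o(d_W(\rho,\nu))\qquad(\nu\in\mathcal P_2(\Omega)),$$

where $\gamma$ ranges over the optimal couplings of $\rho$ and $\nu$.

**Theorem** (Carrillo–Slepčev–Wu [3]). *Assume (H1)–(H3), and let $T>0$.*

1. *Every $\mu_0\in\mathcal P_2(\Omega)$ is the initial value of exactly one solution on $[0,T]$. This solution is Lipschitz in time.*

2. *The solution satisfies $-v_t\in\partial\mathcal E(\mu_t)$, and*
$$|\mu'|^2(t)=\int|v_t|^2\,d\mu_t\ \text{ for a.e. }t,\qquad \mathcal E(\mu_s)=\mathcal E(\mu_t)+\int_s^t\!\!\int|v_r|^2\,d\mu_r\,dr\ \text{ for }s\le t.\tag{5}$$

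3. *Any two solutions satisfy*
$$d_W(\mu_t,\sigma_t)\le e^{-\kappa t}\,d_W(\mu_0,\sigma_0).\tag{6}$$

4. *An absolutely continuous curve in $\mathcal P_2(\Omega)$ is a solution if and only if, for every $\nu\in\mathcal P_2(\Omega)$ and a.e. $t$,*
$$\frac12\frac d{dt}d_W^2(\mu_t,\nu)+\frac\kappa2\,d_W^2(\mu_t,\nu)\le\mathcal E(\nu)-\mathcal E(\mu_t).\tag{7}$$

By uniqueness, the solutions for different $T$ form one solution on $[0,\infty)$. The tangent velocity of a curve is, by definition, the field that solves its continuity equation and has $L^2(\mu_t)$-norm $|\mu'|(t)$. Part 2 therefore says that $\mu$ is a gradient flow of $\mathcal E$.

Case (a) is the main result of [3], Theorems 1.5 and 1.6 in the arXiv numbering. Case (c) is Theorem 1.9 there. In Section 6 we deduce the remaining well-posedness result, Theorem 1.10, from case (b).

Our signs are those used in the proofs of [3]. Evenness of $W$ is tacit in [3], where it is used in the proof of Proposition 3.1. It cannot be dropped: for $\Omega=[0,1]$, $V=0$ and $W(x)=x$, the energy vanishes identically, while $\delta_{1-t}$ is a solution for $t\le1$.

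## 2. Earlier proofs and what is new

The difficulty is that $P_x$ is discontinuous in $x$, so one cannot pass to weak limits in (4).

The proof in [3], which follows work on convex domains [14], has five stages.

1. It solves particle systems using the existence theory for nonconvex sweeping processes [7].
2. It proves their convergence with the formula for the derivative of $d_W^2$ from [1].
3. It proves lower semicontinuity of the dissipation through a representation theorem for convex integrands.
4. It passes to the limit in an energy–dissipation inequality.
5. It identifies the velocity using the structure theory of absolutely continuous curves in $\mathcal P_2$ and a Wasserstein chain rule.

Zhang [15] extends this method to moving domains. I know of two other approaches. Patacchini and Slepčev [10] recover existence for compact $\Omega$, $W\in C^2$ and $V=0$ by penalization and $\Gamma$-convergence of gradient flows, and take uniqueness from [3]. Maltugueva and Pogodaev [8], extending [5], prove well-posedness on moving compact prox-regular sets for Lipschitz nonlocal fields. They use a catching-up scheme in Wasserstein space and the calculus of [1]. Neither result covers (H2), under which the force need not be Lipschitz.

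What is new here is the proof. Two elementary lemmas replace the five stages.

- **Lemma 1** takes the limit in the Euler *maps*, which converge locally uniformly. The projection is identified on each limiting trajectory separately, so its discontinuity causes no difficulty.
- **Lemma 2** shows with a product test function that every weak solution is transported by its flow. This conclusion could also be drawn from the superposition principle [1, Theorem 8.2.1], but the direct argument makes that theorem unnecessary.

From optimal transport we use only three facts [13, Chapters 4 and 6]: $d_W$ is a metric, optimal couplings exist, and $d_W$-convergence implies convergence of the integrals of continuous functions of at most quadratic growth.

Several ingredients are known, and we prove them where they are needed. The projected Euler scheme is Moreau's catching-up algorithm [9]. Characteristics were used for mean-field equations by Dobrushin [6], for one-sided Lipschitz fields by Poupaud and Rascle [12], and for the aggregation equation on $\mathbb R^d$ in [2]. The orthogonality argument that ends Lemma 1 and the inequality of Lemma 3 appear in [3]. Doubling the time variable is classical; compare [1, Lemma 4.3.4].

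## 3. Characteristics and existence

The convergence property of $d_W$, applied to $\delta_x\otimes\rho$ and $\rho\otimes\rho$, shows that $(x,\rho)\mapsto F_\rho(x)$ and $\mathcal E$ are continuous. With $\ell=-\lambda_W-\lambda_V$, hypotheses (H2) and (H3) give, for $x,y\in\Omega$,

$$|F_\rho(x)|\le\min\Big\{M,\ C\Big(1+|x|+\int|z|\,d\rho\Big)\Big\},\qquad\langle F_\rho(x)-F_\rho(y),x-y\rangle\le\ell|x-y|^2.\tag{8}$$

Constants $C$ may depend on the data and on $T$, but never on the time step.

**Lemma 1.** *Fix $\mu_0\in\mathcal P_2(\Omega)$. Let $b:[0,T]\times\Omega\times\mathcal P_2(\Omega)\to\mathbb R^d$ be continuous, and suppose that (8) holds with $b(t,\cdot,\rho)$ in place of $F_\rho$, uniformly in $t$. Then there is a continuous map $X:[0,T]\times\Omega\to\Omega$ such that*

$$X_0(a)=a,\qquad|X_t(a)-X_s(a)|\le C(1+|a|)\,|t-s|,\tag{9}$$

*and, for every $a\in\Omega$ and a.e. $t$,*

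$$\dot X_t(a)=P_{X_t(a)}\,b\big(t,X_t(a),(X_t)_\#\mu_0\big).\tag{10}$$

**Proof.** *The scheme.* Take $h=T/m$ with $m\in\mathbb N$ and $h\beta\le\frac12$. If $\operatorname{dist}(z,\Omega)\le hM$ and $p\in\Omega$ is a nearest point to $z$, then (3), applied to $(z-p)/h\in N(p)$, gives

$$\langle z-p,y-p\rangle\le\tfrac{h\beta}2|y-p|^2\qquad(y\in\Omega).\tag{11}$$

For a second such pair $z',p'$, take $y=p'$ and add the symmetric inequality. This yields

$$(1-h\beta)\,|p-p'|\le|z-z'|.\tag{12}$$

Thus $p=\Pi(z)$ is unique and continuous in $z$. Define continuous maps $Y_k:\Omega\to\Omega$, $0\le k\le m$, by

$$Y_0=\mathrm{id},\qquad Y_{k+1}=\Pi(Y_k+hf_k),\qquad f_k(a)=b\big(kh,Y_k(a),(Y_k)_\#\mu_0\big).$$

They satisfy

$$|Y_{k+1}(a)-Y_k(a)|\le2h|f_k(a)|\le Ch(1+|a|).\tag{13}$$

The last bound is immediate if $M<\infty$. Otherwise use
$$|Y_{k+1}|\le|Y_k|+Ch\Big(1+|Y_k|+\int|Y_k|\,d\mu_0\Big),$$
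which also shows inductively that $Y_k\in L^2(\mu_0)$. The discrete Gronwall lemma, applied first after integration in $\mu_0$ and then pointwise, gives (13).

*Compactness.* For $|a|,|a'|\le R$ put $\delta_k=|Y_k(a)-Y_k(a')|$. Squaring (12) and using (8) and (13), we get

$$(1-h\beta)^2\delta_{k+1}^2\le(1+2h\ell)\,\delta_k^2+C_Rh^2,\qquad\text{hence}\qquad\delta_k^2\le C_R\big(|a-a'|^2+h\big).$$

Interpolate the $Y_k$ linearly between the times $kh$. By this estimate and (13), the interpolants are bounded and equicontinuous on compact subsets of $[0,T]\times\Omega$. Indeed, the term $h$ is small for all but finitely many of them, and each of those is continuous. By Arzelà–Ascoli, a subsequence converges locally uniformly to a map $X$. It takes values in $\Omega$ and satisfies (9).

*The limit equation.* Fix $a$, and write

$$x_k=Y_k(a),\qquad x(t)=X_t(a),\qquad f(t)=b\big(t,x(t),(X_t)_\#\mu_0\big).$$

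The function $f$ is continuous. If $kh\to t$ along the subsequence, then $Y_k\to X_t$ in $L^2(\mu_0)$ by dominated convergence, so $f_k(a)\to f(t)$. For every $y\in\Omega$, (11) gives

$$\tfrac12|x_{k+1}-y|^2-\tfrac12|x_k-y|^2\le\langle x_{k+1}-x_k,x_{k+1}-y\rangle\le h\langle f_k(a),x_{k+1}-y\rangle+\tfrac{h\beta}2|x_{k+1}-y|^2 .$$

Sum over $k$ and let $h\to0$. By bounded convergence, for $s<t$,

$$\tfrac12|x(t)-y|^2-\tfrac12|x(s)-y|^2\le\int_s^t\Big(\langle f(r),x(r)-y\rangle+\tfrac\beta2|x(r)-y|^2\Big)\,dr .$$

Let $t\in(0,T)$ be a point of differentiability of the Lipschitz curve $x$. Since the integrand is continuous,

$$\langle f(t)-\dot x(t),\,y-x(t)\rangle\le\tfrac\beta2|y-x(t)|^2\qquad\text{for all }y\in\Omega .$$

Hence $f(t)-\dot x(t)\in N(x(t))$.

For any $n\in N(x(t))$, (1) gives $\langle n,x(s)-x(t)\rangle\le O(|s-t|^2)$. Divide by $s-t$ and let $s\to t$ from both sides to obtain $\langle n,\dot x(t)\rangle=0$. Thus $\dot x(t)$ lies in $\operatorname{Tan}(x(t))$ and is orthogonal to $f(t)-\dot x(t)$. By (2), $\dot x(t)=P_{x(t)}f(t)$. ∎

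**Existence.** Apply Lemma 1 with $b(t,x,\rho)=F_\rho(x)$, and set $\mu_t=(X_t)_\#\mu_0$. This curve is Lipschitz by (9), because $d_W(\mu_s,\mu_t)\le\|X_s-X_t\|_{L^2(\mu_0)}$. Integrating $\frac d{dt}\phi(t,X_t(a))$ in $t$ and then against $\mu_0$ gives (4).

## 4. Every solution follows its characteristics

Let $\mu$ be any solution. Lemma 1, applied to the prescribed field $b(t,x)=F_{\mu_t}(x)$, gives a continuous map $X$ satisfying (9) and $\dot X_t(a)=v_t(X_t(a))$.

**Lemma 2.** *For every $t\in[0,T]$, $\mu_t=(X_t)_\#\mu_0$.*

**Proof.** The vector $F_{\mu_t}(x)-v_t(x)$ lies in $N(x)$ and has norm at most $M$. So (3) and (8) give, with $L=\ell+\beta$,

$$\langle v_t(x)-v_t(y),x-y\rangle\le L|x-y|^2\qquad(x,y\in\Omega).\tag{14}$$

Consequently, for each $a\in\Omega$, the function $q_a(t,x)=e^{-2Lt}|x-X_t(a)|^2$ satisfies

$$(\partial_t+v_t\cdot\nabla)\,q_a\le0\qquad\text{for a.e. }t\text{ and all }x\in\Omega .$$

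Let $A\subset\Omega$ be compact and nonempty. Cover it by balls of radius $\varepsilon$ with centres $a_1,\dots,a_J\in A$. Choose a smooth nondecreasing function $\psi$ equal to $0$ on $(-\infty,\varepsilon^2]$ and to $1$ on $[4\varepsilon^2,\infty)$. Put

$$\phi=1-\prod_{j=1}^J\psi(q_{a_j}).$$

Then $0\le\phi\le1$, and the product rule gives $(\partial_t+v_t\cdot\nabla)\phi\ge0$. Moreover, $\phi(0,\cdot)=1$ on $A$, and $\phi(t,x)=0$ when $\operatorname{dist}(x,X_t(A))\ge2\varepsilon e^{Lt}$.

Although $\phi$ is only Lipschitz in time, it is admissible in (4). To see this, mollify the finitely many curves $X_t(a_j)$. They converge uniformly and their derivatives converge boundedly a.e., so (4) passes to the limit. Therefore

$$\mu_0(A)\le\int\phi(0,\cdot)\,d\mu_0\le\int\phi(t,\cdot)\,d\mu_t\le\mu_t\big(\{x:\operatorname{dist}(x,X_t(A))\le2\varepsilon e^{Lt}\}\big).$$

Since $X_t(A)$ is compact, letting $\varepsilon\to0$ gives $\mu_0(A)\le\mu_t(X_t(A))$.

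For a Borel set $B$, take the supremum over compact $A\subset X_t^{-1}(B)$. This gives $(X_t)_\#\mu_0(B)\le\mu_t(B)$. Both measures have mass one, so they are equal. ∎

## 5. Energy, variational inequality and stability

**Lemma 3.** *If $\gamma$ is an optimal coupling of $\rho,\nu\in\mathcal P_2(\Omega)$, then*

$$\mathcal E(\nu)-\mathcal E(\rho)\ge\int\langle v_\rho(x),x-y\rangle\,d\gamma+\frac\kappa2\,d_W^2(\rho,\nu).\tag{15}$$

*In particular, $-v_\rho\in\partial\mathcal E(\rho)$.*

**Proof.** Let $(x,y)$ and $(x',y')$ be independent with law $\gamma$, and put $u=y-x$, $u'=y'-x'$. By (H2),

$$V(y)-V(x)\ge\langle\nabla V(x),u\rangle+\tfrac{\lambda_V}2|u|^2,$$

$$\tfrac12W(y-y')-\tfrac12W(x-x')\ge\tfrac12\langle\nabla W(x-x'),u-u'\rangle+\tfrac{\lambda_W}4|u-u'|^2 .$$

Add these and take expectations. Since $\nabla W$ is odd and $0\le\mathbb E|u-u'|^2\le2\,\mathbb E|u|^2$,

$$\mathcal E(\nu)-\mathcal E(\rho)\ge-\mathbb E\langle F_\rho(x),u\rangle+\tfrac12\big(\lambda_V+\min\{\lambda_W,0\}\big)\,\mathbb E|u|^2 .$$

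Finally, $\langle F_\rho(x),u\rangle\le\langle v_\rho(x),u\rangle+\frac\beta2|u|^2$ by (3). ∎

Now let $\mu$ be any solution, and write $\mu_t=(X_t)_\#\mu_0$ by Lemma 2. By Fubini, a.e. time $t\in(0,T)$ is *good*, meaning that $\dot X_t(a)=v_t(X_t(a))$ for $\mu_0$-a.e. $a$. The function $g(t)=\|v_t\|_{L^2(\mu_t)}$ is bounded, and it equals $\|\dot X_t\|_{L^2(\mu_0)}$ at good times. The bound (9) and the finite second moments justify the uses of Fubini and dominated convergence below.

**The identities (5).** Apply the chain rule to $V(X_r(a))$ and $W(X_r(a)-X_r(a'))$, and integrate. Oddness of $\nabla W$ and the identity $\langle w,P_xw\rangle=|P_xw|^2$ give

$$\mathcal E(\mu_s)-\mathcal E(\mu_t)=\int_s^t\!\!\int\langle F_{\mu_r}(X_r),\dot X_r\rangle\,d\mu_0\,dr=\int_s^tg(r)^2\,dr .$$

Next, $d_W(\mu_s,\mu_t)\le\|X_s-X_t\|_{L^2(\mu_0)}\le\int_s^tg$. Hence $|\mu'|(t)\le g(t)$ at each Lebesgue point $t$ of $g$. Conversely, (15) and Cauchy–Schwarz give

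$$\int_t^{t+h}g^2=\mathcal E(\mu_t)-\mathcal E(\mu_{t+h})\le g(t)\,d_W(\mu_t,\mu_{t+h})+O(h^2).$$

So $g(t)^2\le g(t)\,|\mu'|(t)$ at the same points, and $|\mu'|=g$ a.e. Together with Lemma 3, this proves part 2.

**Solutions satisfy (7).** Fix a good time $t$ and an optimal coupling $\gamma(dx,dy)=\gamma_x(dy)\,\mu_t(dx)$ of $\mu_t$ and $\nu$. Put $\theta(da,dy)=\gamma_{X_t(a)}(dy)\,\mu_0(da)$. The image of $\theta$ under $(a,y)\mapsto(X_s(a),y)$ couples $\mu_s$ with $\nu$, and it equals $\gamma$ when $s=t$. Thus

$$d_W^2(\mu_s,\nu)\le\int|X_s(a)-y|^2\,d\theta,\qquad\text{with equality at }s=t.$$

The right side is differentiable at $s=t$, so

$$\limsup_{s\downarrow t}\frac{d_W^2(\mu_s,\nu)-d_W^2(\mu_t,\nu)}{2(s-t)}\le\int\langle v_t(x),x-y\rangle\,d\gamma .$$

By (15), inequality (7) holds at every good time at which the Lipschitz function $s\mapsto d_W^2(\mu_s,\nu)$ is differentiable.

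**Inequality (7) implies (6).** Let $\mu$ and $\sigma$ be absolutely continuous curves satisfying (7). The function $D(s,t)=d_W^2(\mu_s,\sigma_t)$ is continuous, and absolutely continuous in each variable. Hence, in the sense of distributions on $(0,T)^2$,

$$\partial_sD+\kappa D\le2\mathcal E(\sigma_t)-2\mathcal E(\mu_s),\qquad\partial_tD+\kappa D\le2\mathcal E(\mu_s)-2\mathcal E(\sigma_t).$$

Adding gives $(\partial_s+\partial_t)\big(e^{\kappa(s+t)}D\big)\le0$. The mollifications of $e^{\kappa(s+t)}D$ are therefore nonincreasing along the diagonal. By continuity, $e^{2\kappa t}D(t,t)$ is nonincreasing on $[0,T]$, which gives (6).

This proves part 3 and uniqueness. It also shows that an absolutely continuous curve satisfying (7) coincides with the solution that has the same initial value. This is the remaining implication of part 4, and the theorem is proved. ∎

**Remark.** By (14), the flow satisfies $|X_t(a)-X_t(a')|\le e^{Lt}|a-a'|$, where $L=\beta-\lambda_W-\lambda_V$. The squared distance from $\mu_t$ to the set of Dirac masses in $\mathbb R^d$ is the variance $\frac12\iint|X_t(a)-X_t(a')|^2\,d\mu_0\,d\mu_0$. That distance is therefore at most $e^{Lt}$ times its initial value. For $V=0$ this is Proposition 1.7 of [3].

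## 6. Compactly supported data on unbounded sets

**Corollary** ([3, Theorem 1.10]). *Assume (H1). Let $V,W\in C^1(\mathbb R^d)$ have gradients of at most linear growth, with $W$ even. Suppose that on each ball they are $\lambda$-convex for some $\lambda$.*

*If $\mu_0\in\mathcal P_2(\Omega)$ is supported in $B(0,r_0)$, there is a solution on $[0,\infty)$ that satisfies (5) and is supported in $B(0,r(t))$, where $r(t)=(r_0+1)e^{ct}$ and $c=c(V,W)$.*

*Any two solutions supported in a compact set $S\subset\Omega$ for $t\le T$ satisfy (6) on $[0,T]$ with the constant $\kappa_S=\min\{\lambda_W,0\}+\lambda_V-M/\eta$, where $\lambda_V,\lambda_W,M$ are now computed on $S$ and $S-S$.*

**Proof.** Choose an even nonnegative $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. For $R\ge1$ put $V_R=\chi(\cdot/R)V$ and $W_R=\chi(\cdot/R)W$. Their gradients are bounded, and they are at most $c'(1+|x|)$ with $c'$ independent of $R$. Both functions are $\lambda$-convex on $\mathbb R^d$ for some $\lambda$: the distributional Hessian of $V_R$ is $\chi(\cdot/R)D^2V$ plus a bounded term, and likewise for $W_R$.

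Case (b) of the theorem gives a solution $\mu^R_t=(X_t)_\#\mu_0$ for these potentials. Let $m(t)=\max_{a\in\operatorname{supp}\mu_0}|X_t(a)|$. Trajectories starting in $\operatorname{supp}\mu_0$ have speed at most $3c'(1+m(t))$. Gronwall's lemma gives $1+m(t)\le r(t)$ with $c=3c'$.

If $R>2r(T)$, then for $t\le T$ the cutoff changes neither the energy of $\mu_t^R$ nor the force on its support. So $\mu^R$ solves the original equation on $[0,T]$ and satisfies (5). It also solves the equation for every larger cutoff. By uniqueness these curves are consistent, and they define a solution on $[0,\infty)$.

Finally, two solutions supported in $S$ solve the cutoff equation for large $R$, so Section 5 applies to them. For measures supported in $S$, the proof of Lemma 3 gives (15) with $\kappa_S$. Hence (7) holds with $\kappa_S$ for every $\nu$ supported in $S$. These are the only measures used in deriving (6). ∎

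The estimate in [3] corresponds to $S=\Omega\cap\overline B(0,r(T))$. Since $W$ acts on differences, its convexity constant must then be taken on a set containing $S-S$, such as the closed ball of radius $2r(T)$. The statement of Theorem 1.10 in [3] omits this factor $2$, but the proof of Proposition 5.1 there includes it.

## References

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
2. J. A. Carrillo, F. James, F. Lagoutière, N. Vauchelet, The Filippov characteristic flow for the aggregation equation with mildly singular potentials, *J. Differential Equations* 260 (2016), 304–338.
3. J. A. Carrillo, D. Slepčev, L. Wu, Nonlocal-interaction equations on uniformly prox-regular sets, *Discrete Contin. Dyn. Syst.* 36 (2016), 1209–1247; arXiv:1405.1111.
4. F. H. Clarke, R. J. Stern, P. R. Wolenski, Proximal smoothness and the lower-$C^2$ property, *J. Convex Anal.* 2 (1995), 117–144.
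5. S. Di Marino, B. Maury, F. Santambrogio, Measure sweeping processes, *J. Convex Anal.* 23 (2016), 567–601.
6. R. L. Dobrushin, Vlasov equations, *Funct. Anal. Appl.* 13 (1979), 115–123.
7. J. F. Edmond, L. Thibault, BV solutions of nonconvex sweeping process differential inclusion with perturbation, *J. Differential Equations* 226 (2006), 135–179.
8. N. Maltugueva, N. Pogodaev, Modeling of crowds in regions with moving obstacles, *Discrete Contin. Dyn. Syst.* 41 (2021), 5009–5036.
9. J. J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, *J. Differential Equations* 26 (1977), 347–374.
10. F. S. Patacchini, D. Slepčev, The nonlocal-interaction equation near attracting manifolds, arXiv:2106.01823.
11. R. A. Poliquin, R. T. Rockafellar, L. Thibault, Local differentiability of distance functions, *Trans. Amer. Math. Soc.* 352 (2000), 5231–5249.
12. F. Poupaud, M. Rascle, Measure solutions to the linear multi-dimensional transport equation with non-smooth coefficients, *Comm. Partial Differential Equations* 22 (1997), 337–358.
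13. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
14. L. Wu, D. Slepčev, Nonlocal interaction equations in environments with heterogeneities and boundaries, *Comm. Partial Differential Equations* 40 (2015), 1241–1281.
15. Y. Zhang, On continuity equations in space-time domains, arXiv:1701.06237.
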